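\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Pro-isomorphic zeta functions by counting lattices]{Pro-isomorphic zeta functions of two $D^*$-groups\\ by counting lattices}
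\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman, Klopsch and Onn computed the local pro-isomorphic zeta function of the $D^*$-group associated to the polynomial $t^3$ and found that it satisfies a functional equation. We give a short, self-contained proof of their theorem, valid for every prime. We count lattices in $(\Z_p[t]/(t^3))^2$ directly and evaluate the resulting series by means of one elementary lemma and one linear recurrence. Along the way we recover their formula for $t^2$ and their description of the algebraic automorphism group for every $t^m$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group and let $p$ be a prime. The \emph{local pro-isomorphic zeta function} of $\Gamma$ at $p$, introduced by Grunewald, Segal and Smith~\cite{GSS}, is
\[
\zeta^\wedge_{\Gamma,p}(s)=\sum_{\Delta}\lvert\Gamma:\Delta\rvert^{-s},
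\]
where $\Delta$ runs through the subgroups of $p$-power index whose profinite completion is isomorphic to that of~$\Gamma$. The usual way to compute it is to write it as an integral over a $p$-adic automorphism group~\cite{GSS}, to pass to a reductive subgroup following du Sautoy and Lubotzky~\cite{dSL}, and to apply a $p$-adic Bruhat decomposition.

The groups of class two with centre of rank two, known as \emph{$D^*$-groups}, were classified up to commensurability by Grunewald and Segal~\cite{GS}. The indecomposable ones of even Hirsch length are indexed by primary polynomials. Moadim-Lesimcha and Schein~\cite{MS} treated irreducible polynomials of degree at least two, for almost all primes. We are concerned with the polynomials $t^m$, $m\in\N$. The group $\Gamma_{t^m}$ has generators $x_1,\dots,x_m,y_1,\dots,y_m,z_1,z_2$, and its defining relations say that $z_1,z_2$ are central and that
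\begin{equation}\label{eq:presentation}
[x_i,x_j]=[y_i,y_j]=1,\qquad [x_i,y_j]=z_1^{\delta_{i,j}}z_2^{\delta_{i+1,j}}\qquad(1\le i,j\le m).
\end{equation}
Read additively, the same relations define a Lie lattice $L_{t^m}$ of rank $2m+2$.

\subsection{Main results}
The three theorems below are due to Berman, Klopsch and Onn \cite[Thms.~1.1, 1.3 and 1.10]{BKO}; our contribution lies in the proofs. The main one is Theorem~\ref{thm:t3}, which concerns a group that violates the lifting assumption of~\cite{dSL}.

\begin{theorem}\label{thm:t2}
Let $\Gamma=\Gamma_{t^2}$ and let $p$ be any prime. Then
\[
\zeta^\wedge_{\Gamma,p}(s)=\frac{1+p^{10-4s}}{(1-p^{8-3s})(1-p^{11-4s})(1-p^{12-5s})}.
\]
The abscissa of convergence is $11/4$, and
$\zeta^\wedge_{\Gamma,p}(s)\vert_{p\to p^{-1}}=-p^{21-8s}\zeta^\wedge_{\Gamma,p}(s)$.
\end{theorem}

\begin{theorem}\label{thm:t3}
Let $\Gamma=\Gamma_{t^3}$ and let $p$ be any prime. Put
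\[
a=p^{15-5s},\qquad b=p^{29-9s},\qquad c=p^{30-11s},\qquad d=p^{61-21s}.
\]
Then
\begin{equation}\label{eq:main}
\zeta^\wedge_{\Gamma,p}(s)=\frac{1-p^{-1}a^2}{(1-a)^2(1-b)(1-c)}
\left(\frac{a}{p}+(1-a+a^2)\,\frac{1-p^{-2}d}{1-d}\right).
\end{equation}
The abscissa of convergence is $29/9$, and
$\zeta^\wedge_{\Gamma,p}(s)\vert_{p\to p^{-1}}=-p^{32-10s}\zeta^\wedge_{\Gamma,p}(s)$.
\end{theorem}

With $X=p$ and $Y=p^{-s}$, the large bracket in \eqref{eq:main} equals
\[
\frac{1+X^{14}Y^5-X^{15}Y^5+X^{30}Y^{10}-X^{59}Y^{21}+X^{74}Y^{26}-X^{75}Y^{26}-X^{89}Y^{31}}{1-X^{61}Y^{21}},
\]
so \eqref{eq:main} is the formula of~\cite{BKO}.

\begin{theorem}\label{thm:aut}
Let $m\in\N$, let $\G$ be the algebraic automorphism group of $L_{t^m}$, and let $\G_0$ be the pointwise stabiliser of the centre. Then $\G\cong\mathbf{B}_2\ltimes\G_0$, where $\mathbf{B}_2\le\GL_2$ is the lower-triangular group. For every field $F\supseteq\Q$,
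\[
\G_0(F)\cong\SL_2(\cR)\ltimes(\cR^2)^{\oplus2},\qquad\text{where }\cR=F[t]/(t^m),
\]
with the standard action on $\cR^2$. The group $\G$ is connected.
\end{theorem}

The proof of Theorem~\ref{thm:t3} in \cite[\S\S2, 3, 5]{BKO}, the only earlier one known to us, adapts the reduction of~\cite{dSL} and then applies the Bruhat decomposition. It leads to a volume function which is given, in four cases, by the number of solutions of congruences $p^\alpha x^2+p^\beta yz\equiv0$. These numbers are found from four recurrences, and the final sum is split over four polyhedral cones and two of their faces.

We count lattices directly, using no measure other than the additive one on~$\Q_p^{\,n}$. The congruence $p^lx^2+yz\equiv0\bmod p^n$ still occurs, and we reach it by eliminating the same variables as in \cite[\S5]{BKO}. The main saving comes from summing over the modulus $p^n$ \emph{first}, with $x$ held fixed. This removes $y$ and $z$ at once. The remaining sums are a geometric series and the generating series of a single linear recurrence, so there are no cones and no separate cases. The global analytic consequences and the base extensions studied in~\cite{BKO} are not revisited here.

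Three further ingredients have precedents. Viewing such groups as quotients of Heisenberg groups over a ring $F[t]/(t^m)$, and using the action of automorphisms on that ring, is familiar over finite fields from work of Brooksbank, Maglione and Wilson~\cite{BMW}. Counting subgroups of a class-two group by their images modulo the centre goes back to~\cite{GSS}. For $r=0$, Lemma~\ref{lem:hyperbola} is in essence a local form of Ramanujan's identity $\sum_q c_q(w)q^{-s}=\sigma_{1-s}(w)/\zeta(s)$; see~\cite{Ra}. We prove what we need in each case.

\subsection{Layout of the paper}
Section~\ref{sec:aut} shows that automorphisms are semilinear and proves Theorem~\ref{thm:aut}. Section~\ref{sec:lattices} passes from subgroups to lattices. Theorems~\ref{thm:t2} and~\ref{thm:t3} are proved in Sections~\ref{sec:t2} and~\ref{sec:t3}, which are independent of one another.

\subsection{Notation}
We write $v_p$ for the $p$-adic valuation, with $v_p(0)=\infty$, and $\mu$ for the additive Haar measure on $\Q_p^{\,n}$ that gives $\Z_p^{\,n}$ measure~$1$. Vectors are rows. A matrix is \emph{integral} if its entries lie in~$\Z_p$, and $\mathfrak{sl}_2(\Z_p)$ is the set of integral $2\times2$ matrices of trace zero.

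\section{Automorphisms as semilinear maps}\label{sec:aut}

Let $F\supseteq\Q$ be a field and $\cR=F[t]/(t^m)$. For $r\in\cR$ let $\res(r)$ be the coefficient of $t^{m-1}$; the pairing $(r,r')\mapsto\res(rr')$ is non-degenerate. For $u,v\in\cR^2$ put
\[
u\wedge v=u_1v_2-u_2v_1,\qquad\omega(u,v)=\res(u\wedge v).
\]
Then $\omega$ is a non-degenerate alternating $F$-bilinear form. Identify $x_i$ with $(t^{i-1},0)$ and $y_j$ with $(0,t^{m-j})$. The Lie algebra $F\otimes L_{t^m}$ becomes $\cR^2\oplus Z_F$, with centre $Z_F=Fz_1\oplus Fz_2$ and bracket
\begin{equation}\label{eq:bracket}
[u,v]=\omega(u,v)\,z_1+\omega(tu,v)\,z_2\qquad(u,v\in\cR^2).
\end{equation}
A \emph{pseudo-isometry} is a pair $(f,h)$ of invertible $F$-linear maps, of $\cR^2$ and of $Z_F$ respectively, such that $[f(u),f(v)]=h([u,v])$ for all $u,v$.

Consider a triangular map
\begin{equation}\label{eq:h}
h\colon\ z_1\mapsto\alpha z_1,\quad z_2\mapsto\beta z_1+\delta z_2\qquad(\alpha\delta\ne0).
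\end{equation}
Put $\sigma=\delta t/(\alpha+\beta t)$, and let $\phi_h$ be the $F$-algebra automorphism of $\cR$ with $\phi_h(\sigma)=t$. There is a unique $\rho_h\in\cR$ such that
\[
\res\bigl(\rho_h\,\phi_h(r)\bigr)=\res\bigl((\alpha+\beta t)r\bigr)\qquad\text{for all }r\in\cR.
\]
Taking $r=t^{m-1}$ shows that $\rho_h$ is a unit. Automorphisms of $\cR$ act on $\cR^2$ coordinatewise.

\begin{proposition}\label{prop:semilinear}
The pseudo-isometries are exactly the pairs $(f,h)$ with $h$ as in \eqref{eq:h} and $f(u)=\phi_h(u)g$, where $g\in\GL_2(\cR)$ and $\det g=\rho_h$.
\end{proposition}

\begin{proof}
Let $f,h$ be invertible, with $h(z_1)=\alpha z_1+\gamma z_2$ and $h(z_2)=\beta z_1+\delta z_2$. By \eqref{eq:bracket}, the pair is a pseudo-isometry if and only if, for all $u,v$,
\begin{align}
\omega(f(u),f(v))&=\omega((\alpha+\beta t)u,v),\label{eq:first}\\
\omega(tf(u),f(v))&=\omega((\gamma+\delta t)u,v).\label{eq:second}
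\end{align}
The form on the left of \eqref{eq:second} is degenerate. This forces $\gamma=0$, so $h$ is as in \eqref{eq:h}. Given \eqref{eq:first}, the right side of \eqref{eq:second} is then $\omega(f(\sigma u),f(v))$. Thus \eqref{eq:second} says that $f(\sigma u)=tf(u)$ for all~$u$. As $\sigma$ generates~$\cR$, this means that $f(u)=\phi_h(u)g$ for some $g\in\GL_2(\cR)$. For such a map $f(u)\wedge f(v)=\det g\cdot\phi_h(u\wedge v)$, so \eqref{eq:first} says that $\det g=\rho_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
The group $\G(F)$ is the semidirect product of the group of pseudo-isometries with the normal subgroup $\Hom_F(\cR^2,Z_F)$ of maps $(u,z)\mapsto(u,z+\psi(u))$. If $h=1$, then $\phi_h=1$ and $\rho_h=1$. Hence $\G_0(F)=\SL_2(\cR)\ltimes\Hom_F(\cR^2,Z_F)$, and the $\SL_2(\cR)$-invariant form $\omega$ identifies the second factor with $(\cR^2)^{\oplus2}$.

The pseudo-isometries that fix $(1,0)$ and preserve $0\oplus\cR$ form a subgroup. They are those with $g=\diag(1,\rho_h)$, one for each $h\in\mathbf{B}_2(F)$. Since $\phi_h(t)=\alpha t/(\delta-\beta t)$ and $\res(\rho_ht^i)=\res((\alpha+\beta t)\sigma^i)$, their matrix entries are given by elements of $\Z[\alpha^{\pm1},\beta,\delta^{\pm1}]$. This splits $\G\to\mathbf{B}_2$. Finally, $\cR$ is local, so $\SL_2(\cR)$ is generated by its two unitriangular subgroups. Thus $\G$ is generated by connected subgroups and is connected.
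\end{proof}

For $m\in\{2,3\}$, put $z_1=t^{m-1}$ and $z_2=t^{m-2}$. This identifies $Z_F$ with $\cR$ if $m=2$ and with $\cR/F$ if $m=3$, and $[u,v]$ with the image of $u\wedge v$.

\begin{corollary}\label{cor:small}
For $m\in\{2,3\}$, the pseudo-isometries are the pairs
\[
f(u)=\phi(u)g,\qquad h(r)=\det g\cdot\phi(r),
\]
where $\phi$ is any $F$-algebra automorphism of $\cR$ and $g\in\GL_2(\cR)$, subject to $\det g\in F^\times$ if $m=3$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:semilinear}, $f$ has the form $\phi(\cdot)g$. Such a map satisfies $f(u)\wedge f(v)=\det g\cdot\phi(u\wedge v)$. So it belongs to a pseudo-isometry exactly when $r\mapsto\det g\cdot\phi(r)$ descends to $Z_F$. For $m=2$ this is no condition, and for $m=3$ it means that $\det g\in F$.
\end{proof}

\section{From subgroups to lattices}\label{sec:lattices}

Fix a prime $p$ and $m\in\{2,3\}$. Take $F=\Q_p$ and put $R=\Z_p[t]/(t^m)\subseteq\cR$. Let $G$ be the pro-$p$ completion of $\Gamma=\Gamma_{t^m}$. It has the presentation \eqref{eq:presentation} as a pro-$p$ group, and its centre $Z=\Z_pz_1\oplus\Z_pz_2$ equals $[G,G]$. We identify $G/Z$ with $R^2$, so that commutators are given by~\eqref{eq:bracket}. As $\widehat\Gamma$ is the product of its Sylow subgroups, $\zeta^\wedge_{\Gamma,p}(s)$ enumerates the open subgroups of $G$ isomorphic to~$G$.

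Call a lattice $\Lambda\subseteq R^2$ \emph{admissible} if $\Lambda=f(R^2)$ for some pseudo-isometry $(f,h)$. In this case $[\Lambda,\Lambda]=h(Z)$.

\begin{lemma}\label{lem:reduction}
We have
\[
\zeta^\wedge_{\Gamma,p}(s)=\sum_{\Lambda\text{ admissible}}\lvert R^2:\Lambda\rvert^{-s}\,\lvert Z:[\Lambda,\Lambda]\rvert^{2m-s}.
\]
\end{lemma}

\begin{proof}
Let $\Delta\le G$ be open, with image $\Lambda$ in $R^2$. Since $\omega$ is non-degenerate, the centre of $\Delta$ is $\Delta\cap Z$. If $\Delta\cong G$, then $\Delta\cap Z=[\Delta,\Delta]=[\Lambda,\Lambda]$, and an isomorphism $G\to\Delta$ induces a pseudo-isometry with $f(R^2)=\Lambda$.

Conversely, suppose that $\Lambda=f(R^2)$ is admissible and $\Delta\cap Z=[\Lambda,\Lambda]$. Lifts to $\Delta$ of the $f(x_i)$ and $f(y_i)$, together with $h(z_1)$ and $h(z_2)$, satisfy \eqref{eq:presentation}. The resulting homomorphism $G\to\Delta$ induces bijections $Z\to\Delta\cap Z$ and $R^2\to\Lambda$, so it is an isomorphism.

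For a given admissible $\Lambda$, these subgroups $\Delta$ correspond to the splittings of an abelian extension of $\Lambda\cong\Z_p^{\,2m}$ by $Z/[\Lambda,\Lambda]$. There are $\lvert Z:[\Lambda,\Lambda]\rvert^{2m}$ of them, and each has index $\lvert R^2:\Lambda\rvert\,\lvert Z:[\Lambda,\Lambda]\rvert$.
\end{proof}

By Corollary~\ref{cor:small}, an admissible lattice has the form $\Lambda=\cO^2g$ with $\cO=\phi(R)$. Being free over $\cO$, it determines $\cO=\{r\in\cR\mid r\Lambda\subseteq\Lambda\}$. Hence it determines the valuation $k\in\Z$ of the coefficient of $t$ in $\phi(t)$.

The image $\Lambda_0\le\Z_p^{\,2}$ of $\Lambda$ modulo $t$ has elementary divisors $p^n,p^{n+l}$, for some $l,n\in\N_0$. The number of sublattices of $\Z_p^{\,2}$ with these divisors is $\epsilon_lp^l$, where $\epsilon_0=1$ and $\epsilon_l=1+p^{-1}$ for $l\ge1$. Note that
\begin{equation}\label{eq:eps}
\sum_{l\ge0}\epsilon_lT^l=\frac{1+p^{-1}T}{1-T}.
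\end{equation}
The group $\GL_2(\Z_p)$ permutes these sublattices transitively, and its right action on $R^2$ preserves admissibility and~$k$. So it suffices to find the number $N(k,l,n)$ of admissible lattices with given $k$ and with
\[
\Lambda_0=\Z_p^{\,2}A,\qquad A=\diag(p^n,p^{n+l}).
\]
For these we may assume $g\equiv A\bmod t$, after multiplying $g$ on the left by an element of $\GL_2(\Z_p)$.

Up to units, $f$ is block triangular with diagonal blocks $p^{ik}A$ for $0\le i<m$, and $h$ has eigenvalues $p^{(m-2)k}\det A$ and $p^{(m-1)k}\det A$. Therefore
\begin{equation}\label{eq:indices}
\lvert R^2:\Lambda\rvert=p^{m(2n+l)+m(m-1)k},\qquad
\lvert Z:[\Lambda,\Lambda]\rvert=p^{2(2n+l)+(2m-3)k}.
\end{equation}

\section{The local zeta functions of $\Gamma_{t^2}$}\label{sec:t2}

\begin{proof}[Proof of Theorem~\ref{thm:t2}]
Here $\cO=\Z_p[p^kt]$ and $g=(1+Bt)A$ with $B\in\Mat_2(\Q_p)$. The lattice $\cO^2g$ determines, and is determined by, the class of $B$ modulo $p^k\Mat_2(\Z_p)$. It lies in $R^2$ if and only if $p^kA$ and $BA$ are integral. Hence $N(k,l,n)=p^{4k+2(2n+l)}$ if $k\ge-n$, and $N(k,l,n)=0$ otherwise. Lemma~\ref{lem:reduction} and \eqref{eq:indices} give
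\begin{align*}
\zeta^\wedge_{\Gamma,p}(s)&=\sum_{l\ge0}\epsilon_lp^{(11-4s)l}\sum_{n\ge0}p^{(20-8s)n}\sum_{k\ge-n}p^{(8-3s)k}\\
&=\frac{1+p^{10-4s}}{(1-p^{11-4s})(1-p^{12-5s})(1-p^{8-3s})}.
\end{align*}
The abscissa of convergence and the functional equation can be read off.
\end{proof}

\section{The local zeta functions of $\Gamma_{t^3}$}\label{sec:t3}

\subsection{Counting points on a hyperbola}

\begin{lemma}\label{lem:hyperbola}
For $w\in\Z_p$, $r\in\N_0$ and $0<T<1$,
\[
\sum_{n\ge2r}(pT)^n\,\mu\bigl\{(y,z)\in(p^r\Z_p)^2\mid w+yz\in p^n\Z_p\bigr\}
=\frac{1-p^{-1}T}{1-T}\sum_{2r\le j\le v_p(w)}T^j.
\]
\end{lemma}

\begin{proof}
Sort the elements $y$ according to $j=\min\{v_p(y)+r,n\}$, so that $2r\le j\le n$. Those with a given $j$ have measure $p^{r-j}$ if $j=n$, and $(1-p^{-1})p^{r-j}$ if $j<n$. Multiplication by such a $y$ maps $p^r\Z_p$ onto $p^j\Z_p/p^n\Z_p$. So the set of suitable $z$ has measure $p^{j-n-r}$ if $j\le v_p(w)$, and is empty otherwise. After summing over $n\ge j$, each $j$ with $2r\le j\le v_p(w)$ contributes
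\[
T^j+(1-p^{-1})\sum_{n>j}T^n=T^j\,\frac{1-p^{-1}T}{1-T}.\qedhere
\]
\end{proof}

\subsection{Counting admissible lattices}
Let $m=3$. For $k\in\Z$ write $r=r(k)=\max\{0,-k\}$.

\begin{lemma}\label{lem:count}
If $n<2r$, then $N(k,l,n)=0$. If $n\ge2r$, then
\[
N(k,l,n)=p^{11k+2l+7n}\,\mu\bigl\{(x,y,z)\in\Z_p\times(p^r\Z_p)^2\mid p^lx^2+yz\in p^n\Z_p\bigr\}.
\]
\end{lemma}

\begin{proof}
We are counting those lattices $\cO^2g$ contained in $R^2$ for which
\[
\cO=\Z_p[\tau],\qquad\tau=p^kt+\lambda t^2,\qquad g=(1+Bt+Ct^2)A,
\]
with $\lambda\in\Q_p$, $B,C\in\Mat_2(\Q_p)$ and $\det g$ constant. The last condition says that
\[
\tr B=0,\qquad\tr C=-\det B.
\]
Using $\lambda$ and the entries of $B$ and $C$ in positions $(1,1)$, $(1,2)$, $(2,1)$ as coordinates, we identify the set of such triples $(\lambda,B,C)$ with $\Q_p^{\,7}$.

\smallskip
\noindent\emph{Step 1: the triples that give one lattice.}
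A second triple $(\lambda',B',C')$ gives the same ring $\cO$ if and only if $\lambda'\in\lambda+p^{2k}\Z_p$. It then gives the same lattice if and only if $g'g^{-1}\in\GL_2(\cO)$. As $g'g^{-1}$ has constant term $1$ and determinant~$1$, this means that $g'=(1+U\tau+V\tau^2)g$ with $U,V$ integral, $\tr U=0$ and $\tr V=-\det U$. Explicitly,
\[
B'=B+p^kU,\qquad C'=C+\lambda U+p^kUB+p^{2k}V.
\]
Thus $B'$ runs through a coset of $p^k\mathfrak{sl}_2(\Z_p)$ and, for each $B'$, the matrix $C'$ runs through a coset of $p^{2k}\mathfrak{sl}_2(\Z_p)$. Each lattice therefore comes from a set of triples of measure $p^{-2k-3k-6k}=p^{-11k}$.

\smallskip
\noindent\emph{Step 2: the triples that give lattices in $R^2$.}
The lattice is spanned over $\Z_p$ by the rows of $g$, $\tau g$ and $\tau^2g$. As $A$ is integral, it lies in $R^2$ if and only if
\[
p^{2k}A,\qquad BA,\qquad CA,\qquad p^kBA+\lambda A
\]
are integral. The first condition is $n\ge2r$. For the second, write
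\[
BA=\begin{pmatrix}x&y\\z&-p^lx\end{pmatrix}.
\]
We need $x,y,z\in\Z_p$, and the measure on $B$ is $p^{3n+l}\,dx\,dy\,dz$.

Now fix $x,y,z\in\Z_p$. The three free entries of $CA$ are integral for a set of $C$ of measure $p^{3n+l}$. Since $\det B=-p^{-2n-l}(p^lx^2+yz)$, the fourth entry is
\[
(CA)_{22}=p^{-n}(p^lx^2+yz)-p^l(CA)_{11}.
\]
So the remaining condition for $CA$ is $p^lx^2+yz\in p^n\Z_p$.

Finally, with $\lambda_0=p^kx+p^n\lambda$,
\[
p^kBA+\lambda A=\begin{pmatrix}\lambda_0&p^ky\\p^kz&p^l\lambda_0-2p^{k+l}x\end{pmatrix}.
\]
The entry $\lambda_0$ is integral for a set of $\lambda$ of measure $p^n$. The off-diagonal entries are integral if and only if $y,z\in p^r\Z_p$. The last entry imposes nothing new: the previous conditions give $p^lx^2\in p^{2r}\Z_p$, hence $p^lx\in p^r\Z_p$.

Multiplying the factors $p^{3n+l}$, $p^{3n+l}$ and $p^n$, and dividing by the measure found in Step~1, we obtain the formula.
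\end{proof}

\subsection{Summing the series}

\begin{proof}[Proof of Theorem~\ref{thm:t3}]
Let $s>29/9$ be real. Then $a$, $b$, $pc=a^4/b$ and $d=a^6/b$ lie between $0$ and~$1$. All series below have non-negative terms and may be rearranged freely. By Lemma~\ref{lem:reduction}, \eqref{eq:indices} and Lemma~\ref{lem:count},
\begin{align*}
\zeta^\wedge_{\Gamma,p}(s)&=\sum_{k,l,n}\epsilon_lp^l\,N(k,l,n)\,p^{(12-5s)(2n+l)+(18-9s)k}\\
&=\sum_{l\ge0}\epsilon_la^l\sum_{k\in\Z}b^k\int_{\Z_p}\sum_{n\ge2r}(pa^2)^n\,
\mu\bigl\{(y,z)\in(p^r\Z_p)^2\mid p^lx^2+yz\in p^n\Z_p\bigr\}\,dx.
\end{align*}
Apply Lemma~\ref{lem:hyperbola} with $T=a^2$ and $w=p^lx^2$. For $j\ge0$, the condition $2r\le j$ says that $k\ge-\lfloor j/2\rfloor$, so the sum over $k$ is geometric. We obtain
\begin{equation}\label{eq:S}
\zeta^\wedge_{\Gamma,p}(s)=\frac{1-p^{-1}a^2}{(1-a^2)(1-b)}\,S,\qquad
S=\sum_{j\ge0}a^{2j}b^{-\lfloor j/2\rfloor}Q_j,
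\end{equation}
where
\[
Q_j=\sum_{l\ge0}\epsilon_la^l\,\mu\bigl\{x\in\Z_p\mid v_p(p^lx^2)\ge j\bigr\}.
\]
The series $S$ converges, because $Q_j\le Q_0$ and $a^4/b<1$.

We have $Q_0=(1+p^{-1}a)/(1-a)$ by \eqref{eq:eps}, and $Q_1=Q_0-(1-p^{-1})=(p^{-1}+a)/(1-a)$. Separating $x\in p\Z_p$ from $x\in\Z_p^\times$ gives, for $j\ge2$,
\[
Q_j=p^{-1}Q_{j-2}+(1-p^{-1})\sum_{l\ge j}\epsilon_la^l=p^{-1}Q_{j-2}+(1-p^{-2})\frac{a^j}{1-a}.
\]
Multiply by $a^{2j}b^{-\lfloor j/2\rfloor}$ and sum over $j\ge2$. This yields
\begin{align*}
(1-c)S&=Q_0+a^2Q_1+\frac{(1-p^{-2})(1+a^3)}{1-a}\cdot\frac{d}{1-d}\\
&=\frac{1}{1-a}\left((1+a)\frac{a}{p}+(1+a^3)\,\frac{1-p^{-2}d}{1-d}\right).
\end{align*}
Substituting into \eqref{eq:S} and cancelling $1+a$ proves \eqref{eq:main}.

In particular, the zeta function converges for $s>29/9$. As $s$ decreases to $29/9$, the factor $(1-b)^{-1}$ tends to infinity while all other factors in \eqref{eq:main} have positive limits. So $29/9$ is the abscissa of convergence.

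Replacing $p$ by $p^{-1}$ inverts $a$, $b$, $c$ and~$d$. This multiplies each of the two summands in the large bracket of \eqref{eq:main} by $p^2a^{-2}$, and the fraction in front by $-pbc=-a^4$. The total factor is $-p^2a^2=-p^{32-10s}$, as claimed.
\end{proof}

\end{document}
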